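# When is Dynamic Traffic Assignment Tractable?

Claude

*Autonomous unpublished manuscript*

## Abstract

Vickrey's fluid queueing model is a standard description of selfish traffic that varies over time. Its equilibria exist for any number of origin–destination pairs. However, the existence proofs are nonconstructive, and it has been open whether a flow with small equilibrium gap can be found efficiently. We determine the complexity of this problem when numbers are written in unary and travelers may wait at nodes. It is solvable in polynomial time if all travelers share an origin or all share a destination, and it lies in PPAD in general. Our main result is that two origin–destination pairs already make it PPAD-complete, even for constant accuracy, constant departure rates and acyclic networks of depth eight. This completeness result also holds when waiting is forbidden. The reduction adapts the encoding of circuits by population masses that Yardim, Goldman and He used for mean-field games.

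## 1 Introduction

Dynamic traffic assignment predicts how travelers spread over a network whose congestion changes over time, and is a basic tool of transportation planning [8, 12]. Its static counterpart is a convex program [2]. In the dynamic setting, iterative methods are run until an *equilibrium gap* is small, with no general guarantee on how long this takes.

The standard analytical model goes back to Vickrey [24]. A continuum of travelers moves through a network of first-in-first-out queues, and each wants to arrive as early as possible. Travelers with the same origin and destination form a *commodity*. The gap of a flow is the total time that travelers could save by unilateral changes of route. It is the analogue of exploitability in a mean-field game.

We address two questions about this model.

- *Can a flow with gap at most $\varepsilon$ be computed efficiently?* In particular, is there an algorithm that is polynomial in the network size, the time horizon and $1/\varepsilon$?
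- *If not, where does the difficulty begin?* In particular, does it require many commodities, long routes or high accuracy?

### 1.1 Related Work

**Existing results on dynamic equilibria.** For one commodity, Koch and Skutella [16] characterized the derivatives of an equilibrium as thin flows. Cominetti, Correa and Larré [3] showed that finding one thin flow is in PPAD, and Kaiser [14] gave a polynomial algorithm for it on series-parallel networks. These results concern a single phase of an equilibrium, and there can be exponentially many phases [4]. Olver, Sering and Vargas Koch proved uniqueness of single-commodity equilibrium travel times [19] and convergence of approximate equilibria [20].

For several commodities, existence is known by nonconstructive arguments [3, 17], and uniqueness fails [11]. Convergence of route adjustment is known when each route has at most one bottleneck, because costs are then monotone [18]. Cominetti, Correa and Olver [4] describe the multi-commodity case as largely open. We know of no published hardness or PPAD membership result for finding its approximate equilibria.

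**Existing results on hardness.** NP-hardness is known for games with indivisible packets [10, 13] and for decision problems about instantaneous equilibria, where travelers do not anticipate future queues [9]. Static routing is PPAD-complete with player-specific costs [15]. None of these results covers a continuum of travelers who all minimize their actual travel time.

Our starting point is the PPAD-hardness proof of Yardim, Goldman and He [25] for mean-field games. They store the value of each gate of a cyclic circuit as the population mass of a state, and they keep the unused mass in a base state. In their finite-horizon reduction, agents produce these masses by anticipating a later reward, and exploitability splits into nonnegative terms that control the individual gates. We use all of these ideas. We also borrow low-capacity exit arcs from Sering and Skutella [23] and greedy packet insertion from atomic routing games [10].

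### 1.2 Our Contribution

Firstly, we prove two upper bounds (Section 3). Instances with one origin or one destination are solvable in polynomial time, and all instances reduce to a problem in PPAD. As in [20], approximate equilibria may involve waiting at nodes, which counts toward travel time.

Secondly, we prove that two commodities suffice for PPAD-hardness (Section 4). The reductions of [25] write each gate into a freely chosen reward or transition function. Here the only available mechanism is a queue, and travelers may use the route of any gadget. We build the gates by letting each commodity read the queues that the other has left. Table 1 summarizes the results.

| Work | Setting | Result |
|---|---|---|
| [3] | One commodity | One phase is in PPAD |
| [14] | One commodity, series-parallel | One phase in polynomial time |
| [18] | One bottleneck per route | Route adjustment converges |
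| [3, 17] | General | Existence |
| **Theorem 1** | One origin or one destination | Gap $\varepsilon$ in polynomial time |
| **Theorem 2** | General | Gap $\varepsilon$ is in PPAD |
| **Theorem 4** | Two commodities, acyclic, depth 8 | Constant gap is PPAD-complete |
| **Corollary 1** | Same, assuming PCP for PPAD | Constant average regret is PPAD-hard |

*Table 1: Selected results on computing dynamic equilibria. Our results use unary data.*

## 2 Dynamic Traffic: Definitions, Solution Concepts

**Notation.** We write $a^+=\max\{a,0\}$, and $a=b\pm c$ for $|a-b|\le c$. The *depth* of an acyclic network is the largest number of arcs on a path. PPAD is the class of search problems that reduce in polynomial time to End-of-the-Line.

**Definition 1 (Instance).** An instance consists of a directed graph with $m$ arcs, transit times $\tau_e\ge0$, capacities $\nu_e>0$ and a finite set $\mathcal K$ of commodities. Commodity $k$ has an origin $s_k$, a destination $t_k\ne s_k$ reachable from it, and a piecewise constant departure rate $r_k$ supported on $[0,\Theta]$. We write $M>0$ for the total departing mass and set
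$$\Lambda=\sum_e\Big(\tau_e+\frac M{\nu_e}\Big),\qquad R=\sum_e\nu_e+\sum_k\sup r_k .$$

**Definition 2 (Plan).** A plan is a finite measure on *particles*. A particle has a commodity $k$, a departure time $\theta$, an $s_k$–$t_k$ walk $e_1,\dots,e_l$ and entry times $\xi_1,\dots,\xi_l$. The departure times of commodity $k$ have density $r_k$, and its entry times into arc $e$ have an integrable density $f_e^k$. With $F_e(\xi)=\sum_k\int_0^\xi f_e^k$, a particle that enters $e$ at time $\xi$ leaves it at time
$$T_e(\xi)=\tau_e+\max_{0\le\sigma\le\xi}\Big\{\sigma+\frac{F_e(\xi)-F_e(\sigma)}{\nu_e}\Big\}.\tag{1}$$
We require $\xi_1\ge\theta$ and $\xi_{i+1}\ge T_{e_i}(\xi_i)$. The plan has *no waiting* if these are equalities. The particle arrives at time $T_{e_l}(\xi_l)$.

Equation (1) is the usual queue law [3]. The first three properties below are immediate from it. The last holds because $\nu_e(T_e(\xi)-\xi-\tau_e)$ is the mass in the queue at time $\xi$.

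**Lemma 1.**

- (a) For $\xi\le\xi'$, we have $T_e(\xi')\ge T_e(\xi)+(F_e(\xi')-F_e(\xi))/\nu_e$. Hence $T_e$ is nondecreasing, and mass leaves $e$ at rate at most $\nu_e$.
- (b) $\max\{\xi,F_e(\xi)/\nu_e\}\le T_e(\xi)-\tau_e\le\xi+F_e(\xi)/\nu_e$.
- (c) Raising the inflow rate of $e$ never lowers $T_e$.
- (d) In a plan, $T_e(\xi)\le\xi+\tau_e+M/\nu_e$.

A *probe* is a massless particle that follows a path without waiting. Let $L^k(\theta)$ be the earliest time at which a probe started from $s_k$ at time $\theta$ can reach $t_k$. By Lemma 1, waiting and cycles cannot improve this time, and $L^k(\theta)\le\theta+\Lambda$.

**Definition 3 (Regret, gap).** The *regret* of a particle is its arrival time minus $L^k(\theta)$. The *gap* of a plan is the integral of the regret over all particles. A *dynamic equilibrium* is a plan with no waiting and gap zero.

**Definition 4 (DynEq).** Given an instance and $\varepsilon>0$, with all numbers given as ratios of integers in unary, find piecewise constant rational rates $(f_e^k)$ of a plan with gap at most $\varepsilon$.

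Unary encoding allows an algorithm to spend time polynomial in the horizon and in $1/\varepsilon$, which makes a hardness result stronger.

## 3 Approximation Algorithms for Dynamic Traffic

The main text gives outlines of the proofs. Complete proofs are in the appendix.

### 3.1 One Origin or One Destination

**Theorem 1.** DynEq is solvable in polynomial time if all commodities have the same origin, or if all have the same destination.

*Proof (sketch).* We insert small packets one at a time along earliest-arrival paths. A packet is slightly slower than a probe, and later queues can magnify this difference. We therefore keep a few packets in a depot at each node and forward one of those in place of the packet that is still arriving. The depots stay bounded, so almost all mass arrives on schedule. See Appendix A.2. ∎

### 3.2 General Instances

**Theorem 2.** DynEq is in PPAD. On acyclic networks of any fixed depth, this remains true if the plan must have no waiting.

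*Proof (sketch).* We divide time into slots and route each slot's flow over nearly optimal arcs. This defines a Lipschitz map whose approximate fixed points give exactly feasible plans. Arrival times can be exponentially steep functions of time. They are also monotone and bounded, so the discretization errors telescope over the slots. See Appendix A.3. ∎

## 4 Computational Intractability of Dynamic Traffic

Every instance outside the scope of Theorem 1 contains two commodities with different origins and different destinations. We show that this smallest remaining case is already hard.

### 4.1 Circuit Problems

We use a Boolean relative of the generalized circuits in [25].

**Definition 5 (Pure-Circuit [5]).** We are given variables and gates, and each variable is the output of exactly one gate. The task is to assign values in $\{0,1,\bot\}$ that satisfy every gate.

- A NOT gate (one input) or NOR gate (two inputs) must output $0$ if some input is $1$, and must output $1$ if all inputs are $0$.
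- A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.

**Theorem 3 ([5]).** Pure-Circuit is PPAD-complete, even when each variable is an input of at most one gate.

Our network simulates the following system, which resembles the threshold games of Papadimitriou and Peng [22].

**Definition 6 (Kernel circuit).** A kernel circuit is a directed graph whose edges, called *wires*, have type 1 or 2. Each vertex has one or two incoming wires, all of the same type, and at most one outgoing wire of each type. A vector $z$ with entries in $[0,1]$ *satisfies* vertex $v$ if
$$z_v=\Big(1-\sum_{\text{wires }uv}z_u\Big)^+\pm\frac1{320}.$$

**Lemma 2.** A Pure-Circuit instance as in Theorem 3 can be converted in polynomial time into a kernel circuit of linear size. Any $z$ that violates $l$ vertices yields, in polynomial time, an assignment that violates at most $l$ gates.

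The proof is in Appendix B.1.

### 4.2 Complexity of Two Commodities

**Proposition 1.** There is an absolute constant $\eta>0$ with the following property. From a kernel circuit with $n$ vertices, one can build in polynomial time an instance with two commodities, unary data and $M=O(n)$. The network is acyclic of depth at most 8, and the departure rates are constant on a common interval. The total arc volumes of the commodities in any plan determine a vector $z$ that violates at most $14\beta/\eta$ vertices, where $\beta$ is the mass of particles with regret above $\eta$.

*Proof (sketch).* Call the commodities $A$ and $B$. Each vertex $v$ has a register arc $e_v$ and two backlog arcs $b_{v,1},b_{v,2}$ in series. The mass of $A$ on the register, minus a fixed offset, stores the input sum $\bar x_v$. We read off $z_v=(1-\bar x_v)^+$.

Commodity $B$ sends a nearly fixed mass to each vertex. This mass chooses between the register, where it queues behind $A$, and the backlog arcs. Balancing the two routes puts a mass of about $z_v$ on the register, which shortens the backlog by the same amount.

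For each wire $uv$ of type $j$, commodity $A$ has a route through $e_v$ and then $b_{u,j}$, where it queues behind $B$. A direct arc holds the unused mass of $A$ and sets a deadline for all these routes. Thus $A$ fills the room that $B$ has left on $b_{u,j}$, which adds about $z_u$ to $\bar x_v$. A traveler of $A$ writes to $v$ before reading from $u$, so a cyclic circuit fits into an acyclic network. See Appendices B.2 and B.3. ∎

**Theorem 4 (Two commodities are PPAD-complete).** There is a constant $\varepsilon_0>0$ such that DynEq with $\varepsilon=\varepsilon_0$ is PPAD-complete for two commodities with constant departure rates on acyclic networks of depth at most 8. This holds with or without waiting. On the same instances, it is PPAD-hard to find a plan in which every particle has regret at most $\varepsilon_0$.

*Proof.* Membership is Theorem 2. For hardness, take $\varepsilon_0=\eta^2/15$. A plan with gap at most $\varepsilon_0$ has $\beta\le\eta/15$ by Markov's inequality. A plan with all regrets at most $\varepsilon_0$ has $\beta=0$. In both cases, Proposition 1 gives a vector that violates no vertex. Now apply Lemma 2 and Theorem 3. ∎

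In practice the gap is normalized by the total demand or the total travel time. To cover this case we use the PCP-for-PPAD conjecture [1]. By [6, Theorem 2.2], it is equivalent to the statement that the problem in Theorem 3 remains PPAD-hard when some constant fraction of the gates may be violated. A proof has been announced [21], but we keep it as a hypothesis.

**Corollary 1.** Assume the PCP-for-PPAD conjecture. There is a constant $\delta>0$ such that finding a plan with gap at most $\delta M$ is PPAD-hard on the instances of Theorem 4.

*Proof.* Such a plan has $\beta\le\delta M/\eta$. Since $M=O(n)$, the decoded assignment violates an $O(\delta)$ fraction of the gates. ∎

In these instances $L^k$ is bounded by an absolute constant on the departure interval (Steps 2 and 3 of Appendix B.3). The corollary therefore also holds when the gap is divided by the total best-response travel time.

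## 5 Discussion and Conclusion

Approximate dynamic traffic assignment is tractable with one origin or one destination, and PPAD-complete with two commodities. Unless PPAD problems can be solved in polynomial time, no method reaches a small gap in polynomial time on all instances. This remains so when routes are short and the network is acyclic.

Our hardness constants are very small and have not been optimized. The upper bounds are polynomial in the magnitudes of the data, and they control the gap rather than the distance to an exact equilibrium. Theorem 1 uses waiting, as does Theorem 2 outside acyclic networks of fixed depth. We have not determined whether waiting can be removed there.

## A Upper Bound Results

### A.1 Preliminaries

A *partial plan* is defined like a plan, except that a walk may be empty or may stop at any node from which the destination is reachable. Lemma 1 holds for partial plans as well.

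**Lemma 3 (Completion).** Suppose that all particles of a partial plan have departed and finished their walks by time $H$. Then it extends to a plan with the same functions $T_e$ in which every particle arrives by $H+2\Lambda$. The added rates are piecewise constant and can be computed in polynomial time from the stopped masses.

*Proof.* For each node and commodity, release the stopped mass uniformly during $[H,H+\Lambda]$ along a fixed simple path to its destination. All arcs are empty at time $H$, and the total rate into $e$ is at most $M/\Lambda\le\nu_e$. Hence no queue forms, and each path takes time at most $\Lambda$. ∎

### A.2 One Origin or One Destination: Extended Proof of Theorem 1

Fix a rational $h>0$. Cut commodity $k$, in order of departure, into packets $(k,1),\dots,(k,n_k)$ of mass $h$ and a remainder of mass less than $h$. The remainder stays at the origin. Let $\theta_{k,i}$ be the first time by which mass $ih$ has departed.

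**Defining the algorithm.** We maintain a total inflow rate on each arc, initially zero. For each node $v$ and commodity $k$, we also maintain a *depot* $(v,k)$ of packets, each with a *ready time*. While some packet is unprocessed, we perform the following round.

1. For every node $v$, compute the earliest time $\ell_v$ at which $v$ is reached by a probe started from $s_k$ at time $\theta_{k,i}$, over all unprocessed packets $(k,i)$. Choose an unprocessed packet $(k,i)$ and a simple $s_k$–$t_k$ path $P$ with $\ell_{s_k}=\theta_{k,i}$ and $\ell_w=T_e(\ell_v)$ for every arc $e=vw$ of $P$.
2. Mark this packet as processed, and put it into depot $(s_k,k)$ with ready time $\theta_{k,i}$.
3. Visit the arcs $e=vw$ of $P$ in order. If depot $(v,k)$ holds a packet with ready time at most $\ell_v-h$, move one such packet to depot $(w,k)$ with ready time $\ell_w+h/\nu_e$. In that case, also raise the inflow rate of $e$ by 1 on the *window* $[\ell_v-h,\ell_v]$.

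Dijkstra's algorithm computes the labels $\ell_v$, and it provides the required packet and path. With one origin, take the earliest unprocessed packet and the tree path to its destination. With one destination, trace the shortest-path forest back from the destination to a root.

The packets of a commodity are processed in order. By Lemma 1(c), labels never decrease from one round to the next. There are at most $M/h$ rounds, so each arc receives mass at most $M$ and every finite label is at most $\Theta+\Lambda$. By (1), each round multiplies a common denominator of all times by at most the product of the numerators of the capacities. The running time is therefore polynomial in the input size and $1/h$ when $1/h$ is an integer.

**Step 1: The output is a partial plan.** Order the final inflow of arc $e$ by entry time, and assign the positions $((j-1)h,jh]$ to the $j$th packet moved over $e$. The windows on $e$ have equal lengths and nondecreasing endpoints. Hence $F_e\le(j-1)h$ at the start of the $j$th window, and $F_e\ge jh$ at its end. The packet thus enters $e$ within its window, and so not before its ready time.

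Let $\xi(p)=\min\{\xi:F_e(\xi)\ge p\}$. By (1), position $p$ leaves $e$ at time
$$\tau_e+\sup_{0<p'\le p}\{\xi(p')+(p-p')/\nu_e\}.$$
This time can only decrease when inflow is added later. Immediately after the $j$th move over $e=vw$, all positions up to $jh$ enter by $\ell_v$, and $T_e(\ell_v)\le\ell_w+h/\nu_e$. So in the final flow, the packet reaches $w$ by its new ready time.

This proves that we have a partial plan, and its rates $f_e^k$ are piecewise constant with polynomially many pieces. All ready times are at most $\Theta+2\Lambda$. Lemma 3 gives a plan in which everyone arrives by $H=\Theta+4\Lambda$.

**Step 2: The depots stay small.** Let $v\ne t_k$. Depot $(v,k)$ grows during a round only if all its ready times exceed $\ell_v-h$. We bound its size in that event.

At most $\sup r_k+1$ of its packets come directly from the origin, since their times $\theta_{k,i}$ lie in $(\ell_v-h,\ell_v]$.

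Suppose that $c\ge1$ of its packets came over the arc $e=uv$. Let $\ell'$ and $\ell''$ be the labels in the first and last of these $c$ rounds. In the first of them, let $\sigma$ attain the maximum in (1) for $T_e(\ell'_u)=\ell'_v$. The interval from $\min\{\sigma,\ell'_u-h\}\ge\sigma-h$ to $\ell''_u$ contains the windows of the first $c-1$ packets. Using this interval in (1) in the last round gives
$$\ell_v\ge\ell''_v\ge\ell'_v-h+(c-1)h/\nu_e .$$
The ready time of the first packet satisfies $\ell'_v+h/\nu_e>\ell_v-h$. Together these give $c<2\nu_e+2$.

Summing over nodes, at most $C=\lceil2R+2m+1\rceil$ processed packets of a commodity are undelivered after any round.

**Step 3: Bounding the gap.** After the round that processes $(k,i)$, at least $i-C$ packets of commodity $k$ have been delivered. By Lemma 1(c), they arrive by $L^k(\theta_{k,i})+h/\nu_{\min}$, where $L^k$ refers to the final plan. Every particle of packet $(k,i+1)$ has best-response arrival time at least $L^k(\theta_{k,i})$.

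The gap is the integral of the arrival times minus the integral of the best-response arrival times. For $C<i<n_k$, pair the arrival times of the $(i-C)$th delivered packet with the best-response times of packet $(k,i+1)$. The unpaired mass of each commodity is at most $(C+2)h$. Hence
$$\text{gap}\le\Lambda h+|\mathcal K|(C+2)Hh .$$
This is at most $\varepsilon$ for a polynomially large integer $1/h$. ∎

### A.3 Membership in PPAD: Extended Proof of Theorem 2

We use the following fact from [7]. Consider a family of self-maps $\Phi$ of rational boxes that can be evaluated exactly in polynomial time at rational points and have Lipschitz constants at most $2^{\mathrm{poly}}$. Then, given a rational $\gamma>0$, finding a rational $p$ with $\|\Phi(p)-p\|_\infty\le\gamma$ is in PPAD.

**Step 1: Defining the map.** Let $H_0=\lceil\Theta+\Lambda\rceil+2$ and $H=H_0+3\Lambda$. For an integer $1/h$, divide $[0,H_0)$ into slots $I_i=[ih,(i+1)h)$.

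Let $E_k$ be the set of arcs $vw$ such that $v\ne t_k$ and $t_k$ is reachable from $w$. There is one variable $p^k_{e,i}\in[0,M]$ for each commodity $k$, arc $e\in E_k$ and slot $i$. Let $d$ be the number of variables, and set $\gamma=h/(2d)$.

Put $x^k_{e,i}=(p^k_{e,i}-\gamma)^+$ and $x_{e,i}=\sum_kx^k_{e,i}$. We regard $x^k_{e,i}/h$ as the rate $f_e^k$ on $I_i$, which defines $F_e$ and $T_e$. The mass that has left $e$ by time $t$ is zero for $t<\tau_e$, and otherwise is
$$O_e(t)=\min_{0\le\sigma\le t-\tau_e}\{F_e(\sigma)+\nu_e(t-\tau_e-\sigma)\}.$$
With the convention $0/0=0$, the part of this mass that belongs to commodity $k$ is
$$\sum_i\frac{x^k_{e,i}}{x_{e,i}}\min\big\{x_{e,i},\,(O_e(t)-F_e(ih))^+\big\}.\tag{2}$$
Let $a^k_{v,i}$ be the mass of commodity $k$ that reaches $v$ during $I_{i-1}$ according to (2), including departures if $v=s_k$. Set $a^k_{v,0}=0$.

Let $L^k_v(\xi)$ be the earliest arrival at $t_k$ of a probe started from $v$ at time $\xi$. For $e=vw\in E_k$, let $Q^k_e(\xi)=L^k_w(T_e(\xi))$. Define probabilities on the arcs of $E_k$ that leave $v$ by
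$$\pi^k_{e,i}\ \propto\ \big(h+L^k_v(ih)-Q^k_e(ih)\big)^+ .$$
The normalizing sum is at least $h$, because $L^k_v=\min_eQ^k_e$. Finally, set
$$\Phi(p)^k_{e,i}=\min\{M,\ \pi^k_{e,i}\,a^k_{v,i}\}.$$

The extrema over $\sigma$ are attained at slot boundaries or at the endpoint, and Dijkstra's algorithm computes $L^k_v$. So $\Phi$ can be evaluated exactly in polynomial time.

The functions $T_e$ and $O_e$ have polynomial Lipschitz constants in time and in $p$. Each $L^k_v$ is a minimum of compositions of at most $m$ functions $T_e$. Expression (2) is Lipschitz because $ab/c$ is Lipschitz on $\{0\le a,b\le c\}$. Hence $\Phi$ is $2^{\mathrm{poly}}$-Lipschitz, and the cited fact applies. Fix $p$ with $\|\Phi(p)-p\|_\infty\le\gamma$.

**Step 2: Constructing a plan.** We have $x^k_{e,i}\le\pi^k_{e,i}a^k_{v,i}$, so we can build a partial plan slot by slot. A particle of commodity $k$ that reaches $v\ne t_k$ during $I_{i-1}$ chooses arc $e$ with probability $x^k_{e,i}/a^k_{v,i}$. It then enters $e$ at an independent uniform time in $I_i$. With the remaining probability it stops. Particles that reach a node other than their destination at time $H_0-h$ or later also stop.

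Exit times depend only on earlier inflow, so by induction this partial plan has exactly the rates $x^k_{e,i}/h$.

A particle contributes at most once to $a^k_{v,i}$, so $a^k_{v,i}\le M$. Therefore $x^k_{e,i}\ge\pi^k_{e,i}a^k_{v,i}-2\gamma$, and the mass that stops before time $H_0-h$ is at most $2\gamma d=h$. All walks end by $H_0+\Lambda$. Lemma 3 gives a plan with the same $T_e$ in which everyone arrives by $H$.

**Step 3: Bounding the gap.** If the partial walk of a particle ends at node $v$ at time $t$, define its *loss* as $L^k_v(t)-L^k(\theta)\ge0$. The loss is the sum of the changes in earliest arrival time over the particle's moves. A move into $e=vw$ during slot $i$ contributes at most $Q^k_e((i+1)h)-L^k_v((i-1)h)$. Since $\pi^k_{e,i}>0$, this is at most
$$\big[Q^k_e((i+1)h)-Q^k_e(ih)\big]+h+\big[L^k_v(ih)-L^k_v((i-1)h)\big].$$
Each of the three terms is nonnegative and sums over $i$ to at most $H$. By Lemma 1(a), $x^k_{e,i}\le a^k_{v,i}\le Rh$. So the total loss is at most $3|\mathcal K|mRHh$.

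For a particle that never stops, regret equals loss. A particle that stops at time $H_0-h$ or later has loss at least 1. Every regret is at most $H$. Writing
$$\delta=(3|\mathcal K|mRH+1)h,$$
we conclude that the stopped mass is at most $\delta$ and the gap is at most $H\delta$. A polynomially large $1/h$ proves the first claim.

**Step 4: Removing waiting.** Suppose the network is acyclic of fixed depth $q$. Keep each particle's departure time and path, delete all waiting, and recompute entry times in topological order. The new inflow rates are at most $R$, so the new exit functions are $(R/\nu_{\min})$-Lipschitz.

Define the level of a node as the largest number of arcs on a path ending there. A particle that never stopped waited at most $2h$ at each node. Suppose that the entry times of these particles change by at most $\Delta_i$ on arcs whose tails have level at most $i$. On those arcs, $F_e$ changes by at most $R\Delta_i+\delta$, and so $T_e$ changes by at most $2(R\Delta_i+\delta)/\nu_{\min}$. We may therefore take
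$$\Delta_0=2h,\qquad\Delta_{i+1}=\frac{3R\Delta_i+2\delta}{\nu_{\min}}+2h .$$
The same bounds hold for probes. The new gap is at most $H\delta+2M\Delta_q+\Lambda\delta$, which is $h$ times a polynomial because $q$ is fixed.

The departure rate on each path is constant on each slot. It can be computed by enumerating the polynomially many sequences of at most $q$ arcs and slots. Propagating these rates through one level increases the number of breakpoints and their bit length polynomially. Since there are at most $q$ levels to process, the new rates are computable in polynomial time. ∎

## B Intractability Results

### B.1 Kernel Circuits: Proof of Lemma 2

We first ignore types, allow parallel wires, and use tolerance $\gamma=1/64$. A vertex with a single wire from $u$ computes $1-z_u$. A vertex with two wires from $u$ computes $(1-2z_u)^+$. Two vertices of the second kind in series form a *block*, which computes
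$$\psi(z)=\big(1-2(1-2z)^+\big)^+$$
with error at most $3\gamma$. The function $\psi$ is 4-Lipschitz, equals 0 on $[0,1/4]$ and equals 1 on $[1/2,1]$.

Each variable gets a vertex. We decode it as 0 if $z\le1/8$, as 1 if $z\ge7/8$, and as $\bot$ otherwise.

**NOT and NOR gadget.** A new vertex $p$ has one wire from each input, and a block leads from $p$ to the output. If some input decodes to 1, then $z_p\le1/4$ and the output is at most $3\gamma$. If all inputs decode to 0, then $z_p\ge1/2$ and the output is at least $1-3\gamma$.

**PURIFY gadget.** Let the input have value $z$. A block produces the first output, $\psi(z)\pm3\gamma$. A single-wire vertex, a block and another single-wire vertex produce the second output, $1-\psi(1-z)\pm8\gamma$. If $z\ge1/2$, the first output decodes to 1. If $z\le1/2$, the second decodes to 0. If $z\le1/8$ or $z\ge7/8$, both outputs decode to the value of the input.

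**Fan-out gadget.** So far, in-degrees are one or two and out-degrees are at most three. Below each vertex $u$, attach a binary tree of depth two in which the two wires leaving a vertex have types 1 and 2. Replace each original wire $uv$ by a wire of type 1 from a separate leaf of this tree to $v$. The result is a kernel circuit.

With tolerance $1/320$, each leaf has value $z_u\pm2/320$. Each original equation then holds with error at most $5/320=\gamma$. Every variable feeds at most one gate, so the equation of each vertex is used for at most one gate. ∎

### B.2 Defining the Network

Take a kernel circuit with $n$ vertices. Set $K=1000$ and $D=10K^2$, and define
$$\rho_1=1-\frac{3K}D,\quad\rho_2=1,\qquad\alpha_1=1,\quad\alpha_2=D-3K+1,\qquad d_1=D+1,\quad d_2=D .$$
The *offset* of a wire of type $j$ is $\omega_j=d_j/\rho_j-D$. Thus $0<\omega_1\le4K-1$ and $\omega_2=0$. Let $o_v$ be the sum of the offsets of the wires entering $v$, and let $c_v=D-K(1+o_v)>0$. The constant $\eta$ is the reciprocal of a large integer, fixed at the end.

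Each of the commodities $A$ and $B$ has mass $nD$ and departs uniformly during $[0,\eta]$. Every vertex $v$ has four *bottleneck* arcs, all with transit time zero:

- the register $e_v$, with capacity $1/K$;
- the backlog arcs $b_{v,j}$ for $j=1,2$, with capacities $1/\rho_j$;
- the exit arc $g_v$, with capacity $\eta$ and head $t_B$.

Apart from $t_B$, the endpoints of the bottlenecks are distinct new nodes. All other arcs are *connectors* of capacity $2nD/\eta$, listed below. A connector starts at an origin or at the head of a bottleneck. It ends at $t_A$ or at the tail of a bottleneck.

| From | To | Transit time |
|---|---|---|
| $s_A$ | $t_A$ (the *reservoir* arc) | $D+1$ |
| $s_A$ | $e_v$ | $0$ |
| $e_v$ | $b_{u,j}$, for each wire $uv$ of type $j$ | $\alpha_j$ |
| $b_{v,j}$ | $t_A$ | $j-1$ |
| $s_B$ | $e_v$ | $Ko_v+3\eta$ |
| $e_v$ | $g_v$ | $c_v$ |
| $s_B$ | $b_{v,1}$ | $0$ |
| $b_{v,1}$ | $b_{v,2}$ | $0$ |
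| $b_{v,2}$ | $g_v$ | $0$ |

The network is acyclic and has depth at most 8. Each path meets the bottlenecks of at most two vertices. By Lemma 1(b), the queueing delay on a connector is at most $\eta$.

Given a plan, we use the following masses:

- $x_v$ is the mass of $A$ on $e_v$;
- $\mu_{uv}$ is the mass of $A$ on the connector of wire $uv$, so that $x_v=\sum_u\mu_{uv}$;
- $y_v$ is the mass of $B$ on the connector from $e_v$ to $g_v$;
- $W_v$ is the mass of $B$ on the connector from $s_B$ to $b_{v,1}$;
- $G_v$ is the mass on $g_v$.

We decode the plan by $\bar x_v=(x_v-o_v)^+$ and $z_v=(1-\bar x_v)^+$.

### B.3 Error Analysis: Extended Proof of Proposition 1

Call a particle *good* if its regret is at most $\eta$, and *bad* otherwise. We may assume $\beta\le\eta n$, since the claim is trivial otherwise. Call a vertex *clean* if the bad particles that use its bottlenecks have total mass at most $\eta$. At most $2\beta/\eta$ vertices are not clean.

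The constants in $O(\eta)$ may depend on $K$ and $D$, but not on $\eta$, $n$ or the plan. We assume throughout that $\eta$ is sufficiently small. Probes start during $[0,\eta]$, so by time $2\eta$ they can reach $e_v$ from $s_A$ and $b_{v,1}$ from $s_B$.

**Step 1: Few particles are late.** A particle is *late for $(e,\xi)$* if it enters bottleneck $e$ after time $\xi$, although a probe with the same origin and departure time can reach $e$ by $\xi$. We claim that if $e$ belongs to a clean vertex, the late particles of either commodity have mass $O(\eta)$.

There are at most four paths from $e$ to the commodity's destination. Fix one, and let $e^*$ be its last bottleneck. This arc has capacity at most 2 and is followed by at most one connector. Let $\tau^*$ be the transit time of that connector, or zero if there is none. Let $t^*$ be the time at which a probe that enters the path at $\xi$ leaves $e^*$.

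A late particle on this path leaves $e^*$ no earlier than $t^*$. Its best-response arrival time is at most $t^*+\tau^*+\eta$. If it is good, it therefore leaves $e^*$ by $t^*+2\eta$. By Lemma 1(a), such particles have mass at most $4\eta$. Summing over the paths and adding the bad particles proves the claim.

**Step 2: The deadline of $A$.** The reservoir arc gives $L^A(\theta)\le D+1+2\eta$, so good particles of $A$ arrive by $D+1+3\eta$. By that time each register has released mass at most $(D+2)/K$. Since $n(D+2)/K+\beta<nD$, some good particle uses the reservoir arc. As $L^A$ is nondecreasing,
$$L^A(\eta)\ge D+1-\eta.\tag{3}$$

A particle of $A$ that continues from $b_{v,1}$ to $b_{v,2}$ is bad, because going directly to $t_A$ would save at least $1-\eta$. Hence a good particle of $A$ uses at most one backlog arc $b_{v,j}$, and leaves it by time $d_j+3\eta$.

**Step 3: The exit arcs split $B$ evenly.** Suppose $W_v\le D+1/2$, and consider a probe along $s_B,b_{v,1},b_{v,2}$. It enters $b_{v,1}$ by $2\eta<\alpha_1$, before any particle coming from a register. It therefore enters $b_{v,2}$ by time
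$$\rho_1W_v+3\eta<\alpha_2 .\tag{4}$$
Particles that enter $b_{v,1}$ after the probe cannot overtake it. So on both arcs, only particles counted in $W_v$ are ahead of it.

Let $G_{\min}=\min_vG_v\le D$. A minimizing vertex has $W_v\le G_v\le D$. The probe just described reaches its exit arc by time $2D+1$, so
$$L^B(\theta)\le2D+1+G_{\min}/\eta .$$
By Lemma 1(a), every exit arc then carries good mass at most $G_{\min}+O(\eta)$. Summing over the exit arcs gives $nD-\beta\le n(G_{\min}+O(\eta))$, and hence $G_{\min}\ge D-O(\eta)$. We conclude that
$$G_v=D\pm O(\eta)\quad\text{for every clean }v.$$
In particular, (4) holds at every clean vertex.

**Step 4: The backlog arcs.** Let $v$ be clean. By Step 1 and (4), only $O(\eta)$ mass of $B$ enters $b_{v,1}$ after time $2\eta$, and only $O(\eta)$ enters $b_{v,2}$ after time $\alpha_2$. This covers all mass of $B$ that comes to these arcs from registers. It follows that
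$$W_v=D-y_v\pm O(\eta),\qquad F_{b_{v,j}}(\alpha_j)\ge W_v-O(\eta).\tag{5}$$

We next claim that for every $\sigma\ge0$, the mass of $B$ that enters $b_{v,j}$ after time $\sigma$ is at most $(W_v-\sigma/\rho_j)^++O(\eta)$. The total mass of $B$ on each backlog arc is $W_v\pm O(\eta)$, so the case $j=1$ follows from the preceding paragraph.

For $j=2$, consider the particles that enter $b_{v,1}$ by time $2\eta$. They belong to $B$ and have mass at least $W_v-O(\eta)$. One with mass $p$ ahead of it leaves $b_{v,1}$ by $2\eta+p$, so a probe with its departure time reaches $b_{v,2}$ by $p+3\eta$. By Step 1, mass at least $\min\{W_v,\sigma\}-O(\eta)$ of $B$ enters $b_{v,2}$ by time $\sigma$. This proves the claim.

Let $A_{v,j}(\xi)$ be the mass of $A$ that has entered $b_{v,j}$ by time $\xi$. Substituting the claim into (1) gives
$$T_{b_{v,j}}(\xi)\le\max\{\xi,\rho_jW_v\}+\rho_jA_{v,j}(\xi)+O(\eta).\tag{6}$$

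**Step 5: Commodity $B$ reads the register.** Suppose that $v$ and its in-neighbors are clean. We show that
$$y_v=\frac K{K+1}z_v\pm O(\eta).\tag{7}$$

Put $X=\max\{x_v,o_v\}=o_v+\bar x_v$. By Step 1, all but $O(\eta)$ of the mass $x_v$ enters $e_v$ by time $2\eta$. By Step 4 at the in-neighbors, the mass of $B$ on $e_v$ is $y_v\pm O(\eta)$. This mass enters no earlier than $Ko_v+3\eta$. By Lemma 1(b), it leaves no earlier than $KX-O(\eta)$.

A probe from $s_B$ enters $e_v$ by time $Ko_v+5\eta$. In (1), the terms with $\sigma\le2\eta$ are at most $K(x_v+y_v)+O(\eta)$. The other terms are at most $K(o_v+y_v)+O(\eta)$. So this probe reaches $g_v$ by
$$c_v+K(X+y_v)+O(\eta)=D-K(1-\bar x_v-y_v)+O(\eta).\tag{8}$$
By Step 3, (5) and (6), a probe along the backlog arcs reaches $g_v$ by
$$W_v+O(\eta)\le D-y_v+O(\eta).\tag{9}$$
By Step 1, all but $O(\eta)$ of the mass on $g_v$ enters it by both of these times.

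The mass $W_v$ leaves $b_{v,2}$ at rate at most 1. Thus (5) and (8) give $D-y_v\le D-K(1-\bar x_v-y_v)+O(\eta)$, that is,
$$(K+1)y_v\ge K(1-\bar x_v)-O(\eta).$$

The mass $y_v$ leaves $e_v$ at rate at most $1/K$, starting no earlier than $KX-O(\eta)$. By (9), all but $O(\eta)$ of it leaves by $D-y_v-c_v+O(\eta)$. Hence
$$Ky_v\le\big(K(1-\bar x_v)-y_v\big)^++O(\eta).$$
So either $y_v=O(\eta)$ or $(K+1)y_v\le K(1-\bar x_v)+O(\eta)$. Together with $y_v\ge0$, these bounds prove (7).

**Step 6: Commodity $A$ reads the backlog.** Suppose that $v$, its in-neighbors and their in-neighbors are clean. Let $j$ be the common type of the wires entering $v$. We show that each such wire satisfies
$$\mu_{uv}=\omega_j+y_u\pm O(\eta).\tag{10}$$

The particles counted in $\mu_{uv}$ enter $b_{u,j}$ at time $\alpha_j$ or later. By (5) and Lemma 1(b), they leave no earlier than $\rho_jW_u-O(\eta)$. By Step 2, the good ones leave by $d_j+3\eta$. Lemma 1(a) and (5) now give
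$$\mu_{uv}\le(d_j/\rho_j-W_u)^++O(\eta)\le\omega_j+y_u+O(\eta).$$
By (7), $y_u\le1+O(\eta)$. Consequently,
$$x_v\le2(\omega_j+1)+O(\eta),\qquad W_u\ge D-1-O(\eta).$$

For the lower bound, start a probe at time $\eta$ along $s_A,e_v,b_{u,j},t_A$. It enters $e_v$ before all of $B$, so it enters $b_{u,j}$ at a time $\xi\le\alpha_j+Kx_v+3\eta$. In both cases below, $\xi\le\rho_jW_u$.

- If $j=1$, then $\xi\le8K^2+1+O(\eta)$, while $\rho_1W_u\ge10K^2-3K-1-O(\eta)$.
- If $j=2$, then $\xi\le D-K+1+O(\eta)$, while $\rho_2W_u\ge D-1-O(\eta)$.

By Step 2, the mass of $A$ on $b_{u,j}$ is at most $\mu_{uv}+\eta$. By (3), the probe cannot leave $b_{u,j}$ before $d_j-2\eta$. So (6) yields
$$d_j-2\eta\le\rho_j(W_u+\mu_{uv})+O(\eta).$$
With (5), this is the lower bound in (10).

**Conclusion.** Under the hypothesis of Step 6, equations (7) and (10) give
$$\bar x_v=\frac K{K+1}\sum_{\text{wires }uv}z_u\pm O(\eta).$$
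There are at most two terms in the sum, and each is at most 1. Therefore
$$z_v=\Big(1-\sum_{\text{wires }uv}z_u\Big)^+\pm\Big(\frac2{1001}+O(\eta)\Big).$$
Fix $\eta$ small enough that this error is at most $1/320$ and all earlier smallness requirements hold. Then $v$ is satisfied.

Out-degrees in the kernel circuit are at most two, so each vertex that is not clean invalidates the hypothesis of Step 6 for at most $1+2+4=7$ vertices. Hence at most $14\beta/\eta$ vertices are violated.

Finally, $M=2nD$. The departure rates and connector capacities are integers of order $n$, and all other numbers come from a fixed finite set of rationals. The unary encoding of the instance therefore has polynomial size. ∎
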